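\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{theorema}{Theorem~A}

\def\eps{\varepsilon}
\def\Zz{\mathbb{Z}}
\def\PPP{\mathcal{P}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of super-micro-uniformity]
{A short proof of super-micro-uniformity\\
on polysquare translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Beck and Chen that geodesics of badly approximable slope on a finite polysquare translation surface are super-micro-uniform. The proof also saves a power in the error term at every scale.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{sec1}

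Let $\PPP$ be a finite polysquare translation surface, that is, a connected surface obtained from $b$ unit squares by gluing right edges to left edges and top edges to bottom edges by translations. Follow a half-infinite geodesic of slope $\alpha$ on~$\PPP$, and record its first $n$ intersection points with the vertical edges. For a subinterval $I$ of a vertical edge, the \textit{visiting number} $V_n(I)$ is the number of these points that lie in~$I$. We wish to compare it with the expected number $n|I|/b$.

As $V_n(I)$ is an integer, we can hope for a small relative error in general only when $n|I|$ is large. Beck and Chen \cite[Theorem~1]{BC1} show that nothing more is needed if $\alpha$ is \textit{badly approximable}. This means that there is a constant $\kappa\in(0,1)$ such that
\begin{equation}\label{eq1.1}
\Vert q\alpha\Vert\ge\frac{\kappa}{q},
\quad
q=1,2,3,\ldots,
\end{equation}
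where $\Vert\cdot\Vert$ is the distance to the nearest integer. They call the phenomenon \textit{super-micro-uniformity}.

\begin{theorema}[Beck and Chen]
Let $\PPP$ be a polysquare translation surface with $b$ squares, and let $\alpha$ be badly approximable. For every $\eps>0$, there is a threshold $C_\eps=C_\eps(\PPP;\alpha)>1$ such that
\begin{displaymath}
\left|V_n(I)-\frac{n|I|}{b}\right|<\eps\frac{n|I|}{b}
\end{displaymath}
for every half-infinite geodesic of slope~$\alpha$, every integer $n>C_\eps$ and every subinterval $I$ of a vertical edge with $|I|\ge C_\eps/n$.
\end{theorema}

The original proof has two parts. The first is the \textit{superdensity} theorem, which says that a geodesic segment of slope $\alpha$ and length $c_0m$ comes within $1/m$ of every point of~$\PPP$, for a suitable constant $c_0=c_0(\PPP;\alpha)$. It is proved in a separate paper \cite{BC2} by means of continued fractions and the $3$-distance theorem; see Southerland \cite{S} for its connection with bounded Teichm\"uller geodesics. The second part \cite{BC1} is an iteration on pairs of extremal intervals, with a density increase or a density decrease at each step.

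We replace both parts by short arguments, and obtain a stronger conclusion.

\begin{thm}\label{thm1}
Let $\PPP$ be a polysquare translation surface with $b$ squares, and let $\alpha$ satisfy \eqref{eq1.1}. There are constants $K>0$ and $\gamma\in(0,1)$, depending only on $b$ and~$\kappa$, such that
\begin{equation}\label{eq1.2}
\left|V_n(I)-\frac{n|I|}{b}\right|\le K(n|I|)^\gamma
\end{equation}
for every half-infinite geodesic of slope~$\alpha$, every positive integer $n$ and every subinterval $I$ of a vertical edge with $|I|\ge1/n$.
\end{thm}

Theorem~A follows at once, with $C_\eps=2+(bK/\eps)^{1/(1-\gamma)}$.

The simplification comes from keeping the interval $I$ fixed and cutting up the orbit instead. By superdensity, every long piece of orbit contains a block, of proportional length, that visits $I$ at most $2$ more times than expected. We discard this block and apply induction to the two pieces that remain. The lower bound is symmetric. This argument, in Section~\ref{sec4}, takes the place of the whole proof in~\cite{BC1}. Sections \ref{sec2} and~\ref{sec3} set up the notation and prove superdensity. No outside result is used, and the only number theory involved is \eqref{eq1.1}.

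The main ideas have precedents in the study of linearly recurrent systems. Lagarias and Pleasants \cite{LP} obtain a power rate of convergence for patch frequencies in linearly repetitive Delone sets, and the idea of finding a favourable block inside every block of comparable size is theirs. Another proof of their result, using towers, is due to Aliste-Prieto and Coronel~\cite{AC}. Chaika and Robertson \cite[Theorem~B.1]{CR} use a sequence of induced maps to obtain a power saving for linearly recurrent interval exchanges. These results are stated for a fixed patch or step function, whereas Theorem~A requires uniformity over intervals that shrink like~$1/n$. The harmonic series argument in Section~\ref{sec3} is adapted from Boshernitzan's proof that lower bounds on the measures of cylinder sets imply linear recurrence; see \cite{BBL} for an account and an extension of his result. Lemma~\ref{lem2} is a standard step in proofs of minimality, going back to Keane~\cite{K}. Our contribution is to reduce these ideas to a direct argument that treats all intervals and all scales in one induction.

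\section{Covering process: the cells}\label{sec2}

Label the squares $0,1,\ldots,b-1$, and let $h(s)$ and $v(s)$ denote the squares to the right of and above the square $s$ respectively. Since $\PPP$ is connected, the permutations $h$ and $v$ generate a transitive group. We represent the point at height $y\in[0,1)$ on the left edge of the square $s$ by the number $s+y$, so that the vertical edges make up the interval $X=[0,b)$.

Turning $\PPP$ through the angle $\pi$ if necessary, we may assume that the geodesic travels to the right. Its successive intersection points with the vertical edges are then $x,Tx,T^2x,\ldots$ for some $x\in X$, where
\begin{equation}\label{eq2.1}
T(s+y)=hv^{\lfloor y+\alpha\rfloor}(s)+\{y+\alpha\}.
\end{equation}
This formula defines a bijection of $X$ which is a piecewise translation, and so preserves Lebesgue measure. Since $Tx\equiv x+\alpha\pmod1$, it follows from \eqref{eq1.1} that
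\begin{equation}\label{eq2.2}
|T^ix-T^jx|\ge\frac{\kappa}{n},
\quad
0\le i<j\le n,
\quad
x\in X.
\end{equation}

For an integer $n\ge0$, cut $X$ at every point $x$ such that $x+j\alpha\in\Zz$ for some $j=0,\ldots,n$. We call the resulting intervals, taken closed on the left and open on the right, the \textit{$n$-cells}. Each edge $[s,s+1)$ consists of $n+1$ of them.

\begin{lem}\label{lem1}
Let $n\ge1$.

\emph{(i)}
Every $n$-cell has length at least $\kappa/n$.

\emph{(ii)}
Each of the maps $T,\ldots,T^n$ is a translation on every $n$-cell.

\emph{(iii)}
If $U$ is a union of $n$-cells, then $U$ and $T^{-1}U$ are unions of $(n+1)$-cells.
\end{lem}

\begin{proof}
The length of an $n$-cell is congruent modulo $1$ to $q\alpha$ for some integer $q$ with $1\le|q|\le n$, so (i) follows from \eqref{eq1.1}. For $k\ge1$, both $s$ and $\lfloor y+\alpha\rfloor$ in \eqref{eq2.1} are constant on a $k$-cell, so $T$ translates it. No interior point $x$ of the image satisfies $x+j\alpha\in\Zz$ with $0\le j\le k-1$, so the image lies in a $(k-1)$-cell. This gives (ii) and~(iii).
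\end{proof}

The connectedness of $\PPP$ enters only through the next lemma.

\begin{lem}\label{lem2}
Let $n\ge1$. If $U$ is a non-empty union of $n$-cells and $T^{-1}U\subset U$, then $U=X$.
\end{lem}

\begin{proof}
The sets $T^{-1}U$ and $U$ are unions of $(n+1)$-cells and have the same measure, so they are equal.

Suppose that $U$ has a boundary point $x\notin\Zz$. Then $x+j\alpha\in\Zz$ for some $j\ge1$. As $\alpha$ is irrational, the points $x,T^{-1}x,T^{-2}x,\ldots$ are distinct, and none is an integer. Hence $T$ is a translation in a neighbourhood of each of $T^{-1}x,T^{-2}x,\ldots$, and so all these points are boundary points of~$U$. This is impossible, since the boundary is finite.

Thus $U$ is the union of the edges $[s,s+1)$ with $s$ in some non-empty set~$S$. By \eqref{eq2.1}, the set $S$ is invariant under $hv^a$ and $hv^{a+1}$, where $a=\lfloor\alpha\rfloor$. It is therefore invariant under $v$ and~$h$, and so contains every square.
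\end{proof}

\section{Covering process: deriving superdensity}\label{sec3}

We now cover $X$ by the successive preimages of a cell. Until the covering is complete, each step adds a whole cell, and the divergence of the harmonic series limits the number of steps.

\begin{lem}\label{lem3}
There is a positive integer $c=c(b,\kappa)$ such that for every integer $n\ge1$, every interval $J\subset X$ of length $\kappa/n$ and every $x\in X$, we have $T^jx\in J$ for some $j=0,\ldots,cn$.
\end{lem}

\begin{proof}
Let $R=\lceil e^{b/\kappa}\rceil$. We first show that for every $m\ge1$ and every $m$-cell~$E$,
\begin{equation}\label{eq3.1}
X=\bigcup_{j=0}^{(R-1)m}T^{-j}E.
\end{equation}
Put $U_m=E$ and $U_{k+1}=U_k\cup T^{-1}U_k$ for $k\ge m$. Then $U_k$ is a union of $k$-cells, and the right hand side of \eqref{eq3.1} is~$U_{Rm}$. If $U_k\ne X$, then $U_{k+1}\setminus U_k$ is non-empty by Lemma~\ref{lem2}, and so contains a $(k+1)$-cell. If \eqref{eq3.1} fails, then Lemma~\ref{lem1}(i) gives the contradiction
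\begin{displaymath}
b\ge|U_{Rm}|\ge\sum_{k=m}^{Rm}\frac{\kappa}{k}>\kappa\log R\ge b.
\end{displaymath}

It remains to find a cell inside~$J$. Let $m=\lceil2/\kappa\rceil n$, so that $|J|\ge2/m$, and let $E$ be a shortest $m$-cell. Each set $T^{-j}E$ in \eqref{eq3.1} is a union of $Rm$-cells and has measure $|E|<1/m$, so every $Rm$-cell is shorter than~$1/m$. In particular, the $Rm$-cell that contains the midpoint of $J$ lies in~$J$. Applying \eqref{eq3.1} to this cell, with $Rm$ in place of~$m$, we obtain the lemma with $c=R^2\lceil2/\kappa\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

Fix an open subinterval $I$ of a vertical edge, with characteristic function~$\chi_I$, and fix a sign $\sigma=\pm1$. For $n\ge1$ and $x\in X$, consider the signed error
\begin{displaymath}
D_n(x)=\sigma\sum_{j=0}^{n-1}\left(\chi_I(T^jx)-\frac{|I|}{b}\right).
\end{displaymath}
The blocks that we shall discard come from the following observation.

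\begin{lem}\label{lem4}
For every integer $m\ge1$, there is an interval $J\subset X$ of length $\kappa/m$ on which $D_m\le2$.
\end{lem}

\begin{proof}
Since $T$ preserves measure, the integral of $D_m$ over $X$ is zero, and so $D_m(x_0)\le0$ for some $x_0\in X$. By Lemma~\ref{lem1}(i), the point $x_0$ lies in an interval $J=[u,u+\kappa/m)$ that is contained in an $m$-cell. The sets $J,TJ,\ldots,T^{m-1}J$ are translates of $J$ by Lemma~\ref{lem1}(ii), and they are pairwise disjoint by \eqref{eq2.2}. Hence at most two of them contain an endpoint of~$I$, and $\chi_I$ is constant on each of the others. It follows that $D_m(x)\le D_m(x_0)+2\le2$ for every $x\in J$.
\end{proof}

With $c$ as in Lemma~\ref{lem3}, put
\begin{displaymath}
L=c+3,
\quad
K=\frac{2L}{\kappa}+3
\quad\mbox{and}\quad
\theta=\frac{1}{2}-\frac{1}{4L}.
\end{displaymath}
Since $0<\theta<1/2$, the equation $2\theta^\gamma=1$ defines a number $\gamma\in(0,1)$. We prove by induction on $n$ that
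\begin{equation}\label{eq4.1}
D_n(x)+2\le K(n|I|)^\gamma
\quad\mbox{whenever $x\in X$ and $n|I|\ge1$}.
\end{equation}

Suppose first that $1\le n|I|<2L$. By \eqref{eq2.2}, at most $n|I|/\kappa+1$ of the points $x,\ldots,T^{n-1}x$ lie in~$I$. The expected number $n|I|/b$ obeys the same bound. Hence $D_n(x)+2\le K$, and \eqref{eq4.1} holds.

Suppose next that $n|I|\ge2L$, and let $m=\lfloor n/L\rfloor$. As $|I|\le1$, we have
\begin{equation}\label{eq4.2}
m\ge\frac{n}{2L}\ge\frac{1}{|I|}.
\end{equation}
By Lemma~\ref{lem3}, the orbit of $T^mx$ enters the interval $J$ of Lemma~\ref{lem4} within $cm$ steps. Thus there is an integer $n_1$ such that
\begin{displaymath}
m\le n_1\le(c+1)m
\quad\mbox{and}\quad
D_m(T^{n_1}x)\le2.
\end{displaymath}
Write $n=n_1+m+n_2$. Then $n_2\ge Lm-(c+2)m=m$. In view of \eqref{eq4.2}, the induction hypothesis applies to both $n_1$ and~$n_2$, and $(n_1+n_2)/2\le\theta n$. Splitting the sum $D_n(x)$ into three blocks and using the concavity of $t\mapsto t^\gamma$, we obtain
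\begin{align*}
D_n(x)+2
&=D_{n_1}(x)+D_m(T^{n_1}x)+D_{n_2}(T^{n_1+m}x)+2\\
&\le\bigl(D_{n_1}(x)+2\bigr)+\bigl(D_{n_2}(T^{n_1+m}x)+2\bigr)\\
&\le K(n_1|I|)^\gamma+K(n_2|I|)^\gamma\\
&\le2K(\theta n|I|)^\gamma
=K(n|I|)^\gamma.
\end{align*}
This proves \eqref{eq4.1}.

Finally, let $x$ be the first intersection point of the geodesic with the vertical edges. The two choices of $\sigma$ in \eqref{eq4.1} give
\begin{displaymath}
\left|V_n(I)-\frac{n|I|}{b}\right|+2\le K(n|I|)^\gamma.
\end{displaymath}
Adding one or both endpoints to $I$ changes $V_n(I)$ by at most~$2$, so \eqref{eq1.2} holds whether or not the interval is open. Theorem~\ref{thm1} follows, and with it Theorem~A.
\qed

\end{document}
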